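\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\mathfrak{s}}
\newcommand{\cs}{\mathfrak{c}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Sharp dilation inequalities for Borel sets in weighted Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how small the $\eps$-dilation of a Borel set of given measure can be in a weighted Riemannian manifold with $\Ric_N\ge K$ and diameter at most $D$. The answer is given by initial intervals in a one-parameter family of model measures on the line. It is optimal for every $\eps$, for all values of the parameters, and in every dimension. Letting $\eps\to0$, we find that Tsuji's bound for the dilation area of strongly-convex sets holds for all Borel sets and cannot be improved. The inequalities also hold on essentially non-branching $CD(K,N)$ spaces.
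\end{abstract}

\tableofcontents

\section{Introduction}

Fix $s\le 1$. A probability measure $\mu$ on $\R^n$ is called $s$-concave if $\mu((1-t)A+tB)$ dominates the $s$-mean of $\mu(A)$ and $\mu(B)$, with weights $1-t$ and $t$, for all compact sets $A,B$ of positive measure and all $t\in[0,1]$. Borell \cite{Bor1} deduced from this property a decay estimate for the mass outside the dilates of a symmetric convex set. The optimal form of his lemma was found by Lov\'asz and Simonovits \cite{LS} for $s=0$, and extended to $s>0$ by Gu\'edon \cite{G}. Nazarov, Sodin and Volberg \cite{NSV} then introduced a dilation of arbitrary sets for which the inequality survives. We recall it directly in the Riemannian setting.

Let $(\M,g,\m)$ be an $n$-dimensional weighted Riemannian manifold which is geodesically-convex, meaning that any two points are joined by a minimizing geodesic. For a Borel set $A\subset\M$ and $\eps\in(0,1)$, the \emph{$\eps$-dilation} of $A$ is
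\[
A_\eps:=A\cup\Big\{\gamma(0)\ \Big|\ \gamma:[0,1]\to\M\text{ is a minimizing geodesic, }\int_0^1\mathbf 1_A(\gamma(t))\,dt>1-\eps\Big\}.
\]
Following Tsuji \cite{Ts1}, the \emph{dilation area} of $A$ is
\[
\m^*(A):=\liminf_{\eps\to0}\frac{\m(A_\eps)-\m(A)}{\eps}.
\]
For example, inside an interval $(0,L)$ the dilation of $(0,a)$ is $(0,\min\{L,a/(1-\eps)\})$.

For $N\in(-\infty,0)\cup(1,\infty)$ and $\theta\in(0,1)$, put
\[
\DD_N^\eps(\theta):=1-\Big(\frac{(1-\theta)^{1/N}-\eps}{1-\eps}\Big)_+^N,\qquad
\DD_N(\theta):=N\big((1-\theta)^{1-1/N}-(1-\theta)\big).
\]
Put also $\DD_\infty^\eps(\theta):=1-(1-\theta)^{1/(1-\eps)}$ and $\DD_\infty(\theta):=-(1-\theta)\log(1-\theta)$. Thus $\DD_N$ is the derivative of $\DD_N^\eps$ at $\eps=0$. The next result is due to \cite{NSV} for $N=\infty$, and to Bobkov--Nazarov \cite{BN} and Fradelizi \cite{F} in general.

\begin{Thm}[\cite{NSV,BN,F}]\label{thm:flat}
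Let $N\in(-\infty,0)\cup(1,\infty]$ and let $\mu$ be a $1/N$-concave probability measure on $\R^n$. Then $\mu(A_\eps)\ge\DD_N^\eps(\mu(A))$ for every Borel set $A$ with $0<\mu(A)<1$.
\end{Thm}

Klartag's needle decomposition \cite{K} carries this inequality over to manifolds with $\Ric_N\ge0$; see \cite[Theorem 1.1]{Ts1}. Tsuji \cite{Ts1} took up the problem under a general curvature bound. Let
\[
K\in\R,\qquad N\in(-\infty,1)\cup[n,\infty],\quad N\ne1,\qquad D\in(0,\infty].
\]
We say that a geodesically-convex $(\M,g,\m)$ satisfies $CDD(K,N,D)$ if $\m(\M)=1$, $\Ric_N\ge K$ and $\diam\M\le D$.

The relevant model densities are those of E.~Milman \cite{Mi1,Mi2}. Set $\delta:=K/(N-1)$, with $\delta:=0$ if $N=\infty$. Let $\sn$ and $\cs$ solve $y''+\delta y=0$ with $\sn(0)=\cs'(0)=0$ and $\sn'(0)=\cs(0)=1$. For $H\in\R$, define
\[
J_H:=v_H^{N-1},\quad v_H:=\cs+\frac{H}{N-1}\sn\quad(N\ne\infty),\qquad J_H(t):=e^{Ht-Kt^2/2}\quad(N=\infty).
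\]
The first formula is used on the largest interval around $0$ on which $v_H>0$. Outside this interval, $J_H:=0$ if $N>1$ and $J_H:=\infty$ if $N<1$. Tsuji's profile is
\begin{equation}\label{eq:Tsuji}
\DD_{K,N,D}(\theta):=\inf_{a,b,H}\max\left\{\frac{a(1-\theta)}{\int_0^bJ_H\,dt},\ \frac{a\theta}{\int_{-a}^0J_H\,dt}\right\},
\end{equation}
where $H\in\R$, $a\in(0,D)$ and $b=D-a$.

\begin{Thm}[{\cite[Theorem 1.2]{Ts1}}]\label{thm:Tsuji}
Under $CDD(K,N,D)$, every strongly-convex set $A$ satisfies $\m^*(A)\ge\DD_{K,N,D}(\m(A))$.
\end{Thm}

Here \emph{strongly-convex} means that any two points of $A$ are joined by a unique minimizing geodesic, and that this geodesic lies in $A$. Three questions remain after \cite{Ts1}. First, can convexity be dropped, as in Theorem \ref{thm:flat}? Tsuji remarks that this would follow from concavity of the profile, which he has for $K=0$. Second, what is the right bound for a fixed $\eps$? His Theorem 4.1 gives a bound for strongly-convex sets under an additional regularity hypothesis on the profile, called Assumption (A). Third, are the bounds sharp in dimension $n\ge2$? The later paper \cite{Ts2} concerns symmetric convex sets in $\R^n$. We answer all three questions.

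Let $D_{K,N}:=\pi/\sqrt\delta$ if $K<0$ and $N<0$, and $D_{K,N}:=\infty$ otherwise. We call the triple $(K,N,D)$ \emph{regular} if $N\notin[0,1)$ and either $K\ge0$ or $D<D_{K,N}$. Otherwise we call it \emph{singular}. For a regular triple, set
\[
\HH:=\Big\{H\in\R\ \Big|\ \int_0^DJ_H\,dt<\infty\Big\},\qquad
F_H(x):=\frac{\int_0^{\min\{x,D\}}J_H\,dt}{\int_0^DJ_H\,dt},
\]
and define
\begin{equation}\label{eq:profile}
\DD^\eps_{K,N,D}(\theta):=\inf_{H\in\HH}F_H\Big(\frac{F_H^{-1}(\theta)}{1-\eps}\Big).
\end{equation}
For a singular triple, set $\DD^\eps_{K,N,D}(\theta):=\theta$.

\begin{Thm}\label{thm:main}
Let $(\M,g,\m)$ satisfy $CDD(K,N,D)$, and let $A\subset\M$ be a Borel set with $\m(A)=\theta\in(0,1)$. Then
\begin{align}
\m(A_\eps)&\ge\DD^\eps_{K,N,D}(\theta)\qquad\text{for all }\eps\in(0,1),\label{eq:main1}\\
\m^*(A)&\ge\DD_{K,N,D}(\theta).\label{eq:main2}
\end{align}
For $1<N<\infty$, both inequalities also hold on essentially non-branching $CD(K,N)$ spaces of diameter at most $D$ whose measure is a probability measure of full support.
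\end{Thm}

\begin{Thm}\label{thm:sharp}
Fix $n\ge1$, a triple $(K,N,D)$ as above, and $\eps,\theta\in(0,1)$. Then
\[
\inf\m(A_\eps)=\DD^\eps_{K,N,D}(\theta),\qquad \inf\m^*(A)=\DD_{K,N,D}(\theta),
\]
where the infima run over all $n$-dimensional manifolds satisfying $CDD(K,N,D)$ and all Borel sets of measure $\theta$. The infima are unchanged if $A$ is required to be strongly-convex. If $N\notin[0,1)$, and either $n\ge3$ or $N=n\ge2$, they are also unchanged if instead $\M$ is required to be diffeomorphic to the sphere $S^n$.
\end{Thm}

In particular, \eqref{eq:main1} contains \cite[Theorem 4.1]{Ts1}, with neither convexity nor Assumption (A). The profiles fall into three regimes.

\begin{Cor}\label{cor:cases}
The following hold on $(0,1)$.

{\bf Case 1.} If $K\ge0$ and $N\notin[0,1)$, then $\DD^\eps_{K,N,D}=\DD^\eps_N$ and $\DD_{K,N,D}=\DD_N$.

{\bf Case 2.} If $K<0$ and the triple is regular, then $Q^{-1}\DD_N\le\DD_{K,N,D}\le\DD_N$. Here $Q:=(\sn(D)/D)^{N-1}$ for finite $N$, and $Q:=e^{-KD^2/8}$ for $N=\infty$.

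{\bf Case 3.} If the triple is singular, then $\DD_{K,N,D}=0$, and no nontrivial dilation inequality holds.
\end{Cor}

Thus a positive curvature bound does not improve the inequality. Case 1 confirms the concavity of the profiles for $K>0$ which was expected in \cite[Section 4]{Ts1}. It also shows that these profiles coincide with the one for $K=0$, contrary to a remark after Corollary 1.3 in the arXiv version of \cite{Ts1}. The new content of Theorem \ref{thm:main} on manifolds therefore lies in the case $K<0$. We do not know whether the bounds remain sharp among closed surfaces when $N\ne2$.

As in \cite{NSV,BN,Ts1}, the proof reduces the problem to the line. For $K<0$ a one-dimensional density can have many local maxima, so the sets of largest mass need not be intervals. We deal with this in two steps. A linear program cuts the set into blocks on which it is a superlevel set of the density. On each block, we then merge all the valleys of the density below that level into a single model valley. No concavity or regularity of the profile is needed.

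The paper is arranged as follows. Section 2 collects facts on localization and one-dimensional densities. Section 3 proves \eqref{eq:main1}. Section 4 proves \eqref{eq:main2}, Theorem \ref{thm:sharp} and Corollary \ref{cor:cases}. Section 5 derives an entropy inequality under a negative curvature bound.

\section{Preliminaries on weighted manifolds and needles}

\subsection{Localization}

Manifolds are connected and without boundary, but need not be complete. We write $\m=e^{-\Psi}\mathrm{vol}_g$ with $\Psi$ smooth, and
\[
\Ric_N:=\Ric_g+\Hess\Psi-\frac{d\Psi\otimes d\Psi}{N-n}.
\]
The last term is omitted if $N=\infty$. It is also omitted if $N=n$, in which case $\Psi$ must be constant. The set $A_\eps$ is the union of $A$ and a continuous image of a Borel set of geodesics. Hence it is analytic, and so it is measurable for the completion of $\m$.

\begin{Thm}[{\cite[Theorem 1.2]{K}}]\label{thm:loc}
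Let $(\M,g,\m)$ be geodesically-convex with $\Ric_N\ge K$. Let $\varphi$ be a bounded measurable function with compact support and $\int\varphi\,d\m=0$. Then there are a partition $\Omega$ of $\M$, a measure $\nu$ on $\Omega$ and measures $\mu_I$, $I\in\Omega$, such that $\m(B)=\int_\Omega\mu_I(B)\,d\nu(I)$ for all measurable $B$, and the following hold for $\nu$-almost every $I$.
\begin{itemize}
\item[(i)] The measure $\mu_I$ is carried by $I$, and $\int\varphi\,d\mu_I=0$.
\item[(ii)] Either $I$ is a point, or $I$ is an open minimizing geodesic on which $\mu_I$ has a smooth density $e^{-\psi}$ with $\psi''\ge K+(\psi')^2/(N-1)$.
\end{itemize}
\end{Thm}

Klartag assumes $n\ge2$, but the case $n=1$ is elementary. An interval is itself a needle, and a circle splits into two half-circles on which $\varphi$ has integral zero, by the intermediate value theorem.

For the non-smooth spaces of Theorem \ref{thm:main}, the same decomposition is given by Cavalletti and Mondino \cite[Theorem 5.1]{CM}. There, $\varphi=0$ almost everywhere off the union of the needles. In the interior of a needle the density $f$ is positive and continuous, and $v=f^{1/(N-1)}$ satisfies $v''+\delta v\le0$ in the sense of distributions.

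\subsection{One-dimensional densities and models}

Suppose that $K\le0$, $N\notin[0,1)$, and that $I$ is an interval of length less than $D_{K,N}$. For finite $N$, put
\[
\Lambda(u):=\Big(\frac{u}{N-1}\Big)_+^{N-1},\qquad \mathcal Lu:=u''+\delta u,
\]
with $0^{N-1}:=\infty$ if $N<0$. For $N=\infty$, put $\Lambda(u):=e^u$ and $\mathcal Lu:=u''+K$. In all cases $\Lambda:\R\to[0,\infty]$ is non-decreasing, and it is strictly increasing where its values lie in $(0,\infty)$.

By a \emph{density} on $I$ we mean a function $f=\Lambda(u):I\to(0,\infty]$, where $u:I\to\R$ is continuous and $\mathcal Lu\le0$ in the sense of distributions. The densities of needles are finite densities in this sense. A \emph{model} is a function $\Lambda(u):I\to[0,\infty]$ with $\mathcal Lu=0$. The functions $\lambda J_H(\cdot-x_0)$ with $\lambda>0$ and $x_0\in I$ are models, because a nonzero solution of $v''+\delta v=0$ vanishes at most once on $I$.

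\begin{Lem}\label{lem:three}
Let $f$ be a density and $G$ a model on $I$, and assume that one of them takes values only in $(0,\infty)$. Let $x<y<z$ be points of $I$ with $f(x)\ge G(x)$ and $f(z)\ge G(z)$. Then $f(y)\ge G(y)$. This inequality is strict if one of the two assumed inequalities is strict.
\end{Lem}

\begin{proof}
Write $f=\Lambda(u_1)$ and $G=\Lambda(u_2)$. The function $w=u_1-u_2$ has the same sign as $f-G$, and $w''+\delta w\le0$. Since $z-x<\pi/\sqrt\delta$ when $\delta>0$, the maximum principle gives
\[
\sn(z-x)w(y)\ge\sn(z-y)w(x)+\sn(y-x)w(z),
\]
and all three coefficients are positive.
\end{proof}

In the next lemma $K$ may have either sign.

\begin{Lem}\label{lem:scale}
Let $(K,N,D)$ be regular. Then $\HH$ contains all sufficiently negative $H$, and $F_H(a)\to1$ as $H\to-\infty$ for each $a>0$. Moreover,
\[
\DD^\eps_{K,N,D}(\theta)\le\DD_N^\eps(\theta)\le\frac{\theta}{1-\eps},
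\]
and the first inequality is an equality if $K\ge0$.
\end{Lem}

\begin{proof}
For $H<0$, let $j_H(t):=J_H(t/|H|)\mathbf 1_{[0,|H|D)}(t)$. As $H\to-\infty$, these functions converge pointwise on $[0,\infty)$ to $(1-t/(N-1))_+^{N-1}$, or to $e^{-t}$ if $N=\infty$. We check that the convergence is dominated.

If $1<N<\infty$, then $v_H(t/|H|)\to1-t/(N-1)$ locally uniformly. So the $j_H$ and their supports are uniformly bounded. If $N=\infty$, then $j_H(t)\le e^{-t/2}$ for large $|H|$, because $K\ge0$ or $D<\infty$. If $N<0$, regularity gives $c_1,c_2>0$ with $\sn(x)\ge c_1x$ and $\cs(x)\ge1-c_2x$ on $[0,D)$. Hence $j_H(t)\le(1+c_3t)^{N-1}$ for some $c_3>0$ and all large $|H|$.

It follows that $F_H(t/|H|)$ converges uniformly to $F(t):=1-(1-t/(N-1))_+^N$, or to $1-e^{-t}$ if $N=\infty$. Therefore
\[
\DD^\eps_{K,N,D}(\theta)\le F\big(F^{-1}(\theta)/(1-\eps)\big)=\DD^\eps_N(\theta).
\]
This is at most $\theta/(1-\eps)$, since $F$ is concave and $F(0)=0$.

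If $K\ge0$, the measure $dF_H$ is $1/N$-concave by Borell's characterization \cite{Bor2}. Theorem \ref{thm:flat}, applied to $(0,F_H^{-1}(\theta))$, then gives $\DD^\eps_{K,N,D}\ge\DD_N^\eps$.
\end{proof}

\section{Estimates for $\eps$-dilations of Borel sets}

Until the proof of \eqref{eq:main1} at the end of this section, we fix a regular triple with $K\le0$ and $D<\infty$, and numbers $\eps,\theta\in(0,1)$. We write
\[
R:=\DD^\eps_{K,N,D}(\theta),\qquad r:=\frac{R-\theta}{\theta},\qquad\kappa:=\frac{1-R}{\theta},\qquad\eta:=\frac{\eps}{1-\eps}.
\]
Lemma \ref{lem:scale} gives $0\le r\le\eta$. We prove \eqref{eq:main1} in a homogeneous form: if the complement of $A_\eps$ has more than $\kappa$ times the mass of $A$, then $A_\eps$ has at least $1+r$ times the mass of $A$.

\subsection{The problem on the real line}

We begin with initial intervals, where the classical method of counting sign changes applies.

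\begin{Lem}\label{lem:end}
Let $h$ be a density on $[p,L]$ with $L-p\le D$. Let $p<q<L$ and $a:=p+(1-\eps)(q-p)$. If $0<X\le\int_p^ah$ and $\kappa X<\int_q^Lh$, then $\int_a^qh\ge rX$.
\end{Lem}

\begin{proof}
We may take $p=0$. We first find $H\in\HH$ with
\begin{equation}\label{eq:H}
F_H(q)-F_H(a)\ge rF_H(a),\qquad 1-F_H(q)\le\kappa F_H(a).
\end{equation}
If $F_H(a)=\theta$ for some $H$, then $F_H(q)\ge R$ by \eqref{eq:profile}, and \eqref{eq:H} follows.

Suppose that $N<0$. Then $\HH=\{H\mid v_H(D)>0\}$ is an interval $(-\infty,H_+)$, and $J_H$ is positive and finite on $[0,D]$ for $H\in\HH$. As $H\uparrow H_+$, the integral $\int_0^DJ_H$ diverges while $\int_0^aJ_H$ stays bounded. So $F_H(a)$ tends to $0$ at $H_+$ and to $1$ at $-\infty$, and it takes the value $\theta$.

Suppose that $N>1$, so that $\HH=\R$. If the value $\theta$ is not taken, then $F_0(a)>\theta$ by continuity. In that case $F_0(q)\ge R$, which gives the second inequality in \eqref{eq:H} for $H=0$. The first holds because $J_0$ is non-decreasing on $[0,D]$, $q-a=\eta a$ and $\eta\ge r$.

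Now let $G:=XJ_H/\int_0^aJ_H$, and suppose that $\int_a^qh<rX$. By \eqref{eq:H},
\[
\int_0^ah\ge\int_0^aG,\qquad\int_a^qh<\int_a^qG,\qquad\int_q^Lh>\int_q^LG.
\]
So there are $x<y<z$ with $h(x)\ge G(x)$, $h(y)<G(y)$ and $h(z)>G(z)$. This contradicts Lemma \ref{lem:three}.
\end{proof}

The next lemma is the key step. It replaces a superlevel set, which may have infinitely many components, by an initial interval for a different density.

\begin{Lem}\label{lem:valley}
Let $p,a,q,L$ be as in Lemma \ref{lem:end}, and let $f$ be a finite density on $[p,L]$. Suppose that $f(p)\ge\lambda\ge f(q)$, and that a measurable function $\phi$ on $[p,q]$ satisfies
\[
\mathbf 1_{\{f>\lambda\}}\le\phi\le\mathbf 1_{\{f\ge\lambda\}}\ \text{ a.e.},\qquad\int_p^q\phi=a-p.
\]
Then there is a density $h$ on $[p,L]$, equal to $f$ on $[q,L]$, such that
\[
\int_p^ah\ge\int_p^q\phi f,\qquad\int_a^qh\le\int_p^q(1-\phi)f.
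\]
\end{Lem}

\begin{proof}
Let $b$ be the largest point of $[p,q]$ with $f(b)\ge\lambda$. Then $f(b)=\lambda$, and $\phi=0$ a.e.\ on $(b,q]$. Hence
\[
\ell:=b-a=\int_p^b(1-\phi)\ \ge\ |\{f<\lambda\}\cap[p,b]|.
\]
If $\ell=0$, then $\phi=\mathbf 1_{[p,a]}$ a.e., and we take $h=f$. Assume from now on that $\ell>0$.

For $0<l\le D$, consider the symmetric valley
\[
V_l(t):=\lambda\,\frac{J_0(t-l/2)}{J_0(l/2)}.
\]
Since $K\le0$, the function $\omega:=\log J_0$ is even and convex. Thus $V_l\le\lambda$ on $[0,l]$, with equality at the endpoints. Also, $V_l(-t)=V_l(l+t)\in[\lambda,\infty]$ is non-decreasing in $t\ge0$. The mean of $V_l$ over $[0,l]$ is
\[
m(l)=\lambda\int_0^1\exp\big(\omega(sl/2)-\omega(l/2)\big)\,ds.
\]
It is at most $\lambda$, and it is non-increasing in $l$ by the convexity of $\omega$. Define
\[
h:=V_\ell(\cdot-a)\ \text{ on }[p,b],\qquad h:=f\ \text{ on }[b,L].
\]

{\bf Step 1.} Let $y\in[p,b]$ satisfy $f(y)=\lambda$. We claim that, for $t\ge0$ and within $[p,L]$,
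\begin{equation}\label{eq:growth}
f(y-t)\le V_\ell(-t)\ \text{ if }y<b,\qquad f(y+t)\le V_\ell(-t)\ \text{ if }y>p.
\end{equation}
Let $y<b$. There is a point $z\in(y,y+\ell]\cap[p,b]$ with $f(z)\ge\lambda$. Indeed, if $y+\ell\ge b$ we take $z=b$. If $y+\ell<b$ and there were no such point, continuity would give $|\{f<\lambda\}\cap[p,b]|>\ell$.

The model $G=V_\ell(\cdot-y)$ satisfies $f(y)=G(y)$ and $f(z)\ge G(z)$. By the strict form of Lemma \ref{lem:three}, $f\le G$ to the left of $y$. This is the first inequality. The second follows by reflection, using $f(p)\ge\lambda$.

Taking $y=b$ in \eqref{eq:growth} gives $f\le V_\ell(\cdot-a)$ on $[b,L]$, with equality at $b$. So $h=\Lambda(u)$, where $\mathcal Lu\le0$ on each side of $b$ and $u'(b+)\le u'(b-)$. Hence $h$ is a density.

{\bf Step 2.} Each component of $\{f<\lambda\}\cap[p,b]$ is an interval $(x,x+l)$ with $l\le\ell$ and $f(x)=f(x+l)=\lambda$. On it, $f\ge V_l(\cdot-x)$ by Lemma \ref{lem:three}, so the mean of $f$ is at least $m(l)\ge m(\ell)$. On $[p,b]$, the measure $(1-\phi)\,dx$ has total mass $\ell$. It equals Lebesgue measure on these components, and the rest of it is carried by $\{f=\lambda\}$. Therefore
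\[
\int_p^b(1-\phi)f\ge\ell\,m(\ell)=\int_a^bh.
\]
Adding $\int_b^qf$ to both sides gives the second assertion.

{\bf Step 3.} Let $d_i$ be the lengths of the components of $\{f>\lambda\}\cap[p,b]$, so that $\sum_id_i\le a-p$. Since $\ell>0$, no component has both $p$ and $b$ as endpoints. So each one has an endpoint $y\in(p,b)$, where $f(y)=\lambda$. We apply \eqref{eq:growth} at these endpoints. As $V_\ell(-t)-\lambda$ is non-negative and non-decreasing in $t\ge0$, we obtain
\[
\int_p^b(f-\lambda)_+\le\sum_i\int_0^{d_i}(V_\ell(-t)-\lambda)\,dt\le\int_0^{a-p}(V_\ell(-t)-\lambda)\,dt.
\]
The left side equals $\int_p^q\phi f-\lambda(a-p)$, and the right side equals $\int_p^ah-\lambda(a-p)$. This proves the first assertion.
\end{proof}

\begin{Prop}\label{prop:oneside}
Let $f$ be a finite density on $[0,L]$, let $\mu=f\,dx$, and let $0<c<L\le D$. Let $B\subset[0,c]$ be a Borel set with
\[
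|B\cap[x,c]|\le(1-\eps)(c-x)\qquad\text{for all }x\in[0,c].
\]
If $\kappa\mu(B)<\mu([c,L])$, then $\mu([0,c])\ge(1+r)\mu(B)$.
\end{Prop}

\begin{proof}
We may assume that $\mu(B)>0$. Consider the measurable functions $\phi:[0,c]\to[0,1]$ for which
\[
S(x):=\int_x^c(1-\eps-\phi)\ge0\qquad\text{for all }x\in[0,c].
\]
They form a weak$^*$ compact set containing $\mathbf 1_B$. Fix one that maximizes $\int_0^c\phi f$, and put $\beta:=\mu(B)/\int_0^c\phi f\le1$.

The closed set $T:=\{S=0\}$ contains $c$. It also contains $0$. Otherwise, with $q:=\min T$, we would have $\phi<1$ on a subset of positive measure of some $[0,q']$ with $q'<q$, and we could increase $\phi$ slightly there. Since $S'=\phi-(1-\eps)$ a.e., we have $\phi=1-\eps$ a.e.\ on $T$. Therefore
\begin{equation}\label{eq:T}
\int_T(1-\phi)f=\eta\int_T\phi f\ge r\beta\int_T\phi f.
\end{equation}

Let $(p,q)$ be a component of $[0,c]\setminus T$. Then $\int_p^q\phi=(1-\eps)(q-p)$. Any sufficiently small perturbation of $\phi$ which has integral zero, is compactly supported in $(p,q)$ and preserves $0\le\phi\le1$ is admissible. By maximality, no mass of $\phi$ can be moved to points where $f$ is larger. Hence there is a number $\lambda$ with
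\[
\operatorname*{ess\,sup}_{(p,q)\cap\{\phi<1\}}f\ \le\ \lambda\ \le\ \operatorname*{ess\,inf}_{(p,q)\cap\{\phi>0\}}f.
\]
That is, $\mathbf 1_{\{f>\lambda\}}\le\phi\le\mathbf 1_{\{f\ge\lambda\}}$ a.e.\ on $(p,q)$. If $f(p)<\lambda$, then $S'<0$ just to the right of $p$. If $f(q)>\lambda$, then $S'>0$ just to the left of $q$. Both are impossible, since $S\ge0$ and $S(p)=S(q)=0$. So $f(p)\ge\lambda\ge f(q)$.

Let $h$ be given by Lemma \ref{lem:valley}, and let $X:=\beta\int_p^q\phi f$. Then $\kappa X\le\kappa\mu(B)<\int_q^Lh$, so Lemma \ref{lem:end} yields
\[
\int_p^q(1-\phi)f\ge r\beta\int_p^q\phi f.
\]
Summing over the components and adding \eqref{eq:T}, we get $\mu([0,c])-\int_0^c\phi f\ge r\mu(B)$. Since $\int_0^c\phi f\ge\mu(B)$, the proof is complete.
\end{proof}

To pass to arbitrary sets we split intervals in proportion to mass, in the spirit of \cite{NSV} and \cite[Lemma 4.4]{Ts1}.

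\begin{Thm}\label{thm:1d}
Let $f$ be a finite density on an interval $I$ with $|I|\le D$, and let $\mu=f\,dx$. Let $A\subset I$ be a Borel set of finite measure, with dilation $A_\eps$ taken in $I$. If $\kappa\mu(A)<\mu(I\setminus A_\eps)$, then $\mu(A_\eps)\ge(1+r)\mu(A)$.
\end{Thm}

\begin{proof}
The hypothesis passes to all sufficiently large compact subintervals, so by exhaustion we may assume that $I=[0,L]$. Let $W$ be the set of $x\in I$ for which some interval $I'\subset I$ with endpoint $x$ has $|A\cap I'|>(1-\eps)|I'|$. Then $W$ is relatively open and $W\subset A_\eps$. By Lebesgue's density theorem, $W$ contains almost every point of $A$. So it suffices to show that
\[
\mu([p,q])\ge(1+r)\mu(A\cap[p,q])
\]
whenever $p<q$ are the endpoints of a component of $W$.

Put $Z_-:=\mu([0,p])$, $Z_+:=\mu([q,L])$ and $X:=\mu(A\cap[p,q])$. Then $Z_-+Z_+\ge\mu(I\setminus A_\eps)>\kappa X$. Choose $\xi\in[p,q]$ with
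\[
\mu(A\cap[p,\xi])=\frac{XZ_-}{Z_-+Z_+},\qquad\mu(A\cap[\xi,q])=\frac{XZ_+}{Z_-+Z_+}.
\]
We claim that $\mu([\xi,q])\ge(1+r)\mu(A\cap[\xi,q])$. This is trivial if the right side vanishes. Otherwise $Z_+>0$, so $q<L$ and $q\notin W$. Also $\kappa\mu(A\cap[\xi,q])<Z_+$. The claim thus follows from Proposition \ref{prop:oneside} on $[\xi,L]$, with $c=q$. By reflection the same bound holds on $[p,\xi]$, and we add the two.
\end{proof}

\subsection{Proof of the inequality for fixed $\eps$}

We first prove a local statement, in which neither the total mass nor the diameter of $\M$ is restricted.

\begin{Thm}\label{thm:local}
Let $(\M,g,\m)$ be geodesically-convex with $\Ric_N\ge K$. Let $A,E\subset\M$ be compact sets with $E\cap A_\eps=\emptyset$ and $\diam(A\cup E)\le D$. If $\m(E)>\kappa\m(A)$, then $\m(A_\eps)\ge(1+r)\m(A)$.
\end{Thm}

\begin{proof}
We may assume that $\m(A)>0$. Apply Theorem \ref{thm:loc} to $\varphi=\mathbf 1_E-\kappa'\mathbf 1_A$, where $\kappa':=\m(E)/\m(A)>\kappa$. For almost every $I$ we have $\mu_I(E)=\kappa'\mu_I(A)<\infty$.

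Suppose that $\mu_I(A)>0$. Then $I$ is not a point, because $A$ and $E$ are disjoint. Let $I'$ be the smallest subinterval of $I$ containing $(A\cup E)\cap I$. Since $I$ is minimizing, $|I'|\le D$. For the same reason, the dilation of $A\cap I'$ in $I'$ is contained in $A_\eps$, and so it misses $E$. Theorem \ref{thm:1d} now gives $\mu_I(A_\eps)\ge(1+r)\mu_I(A)$. This inequality is trivial if $\mu_I(A)=0$. Integrating it over $\Omega$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main1}]
For a singular triple there is nothing to prove. Let the triple be regular, define $R,r,\kappa$ as above, and suppose that $\m(A_\eps)<R$. Then there is a compact set $E\subset\M\setminus A_\eps$ with $\m(E)>1-R=\kappa\theta$. Let $A'\subset A$ be compact.

If $K<0$, then $D<\infty$, and we apply Theorem \ref{thm:local} to $A'$ and $E$. If $K\ge0$, we apply it with the triple $(0,N,\diam(A'\cup E))$, which has the same $R$ by Lemma \ref{lem:scale}. In both cases $\m(A_\eps)\ge(1+r)\m(A')$. Taking the supremum over $A'$ gives $\m(A_\eps)\ge R$, a contradiction.

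In the non-smooth setting the proof is the same, with \cite[Theorem 5.1]{CM} in place of Theorem \ref{thm:loc}. Indeed, $\varphi\ne0$ on the compact set being dilated, so almost all of that set is covered by needles.
\end{proof}

\section{Estimates for dilation areas and their sharpness}

\subsection{Proof of the inequality for the dilation area}

Let $(K,N,D)$ be regular and let $H\in\HH$. Take $x$ with $\theta\le F_H(x)<1$. We have $J_H(x+t)=J_H(x)J_{H'}(t)$ with $H'=J_H'(x)/J_H(x)$. Testing \eqref{eq:Tsuji} with $(x,D-x,H')$ gives
\[
\DD_{K,N,D}(\theta)\le xF_H'(x)\max\Big\{\frac{1-\theta}{1-F_H(x)},\frac{\theta}{F_H(x)}\Big\}=(1-\theta)\frac{xF_H'(x)}{1-F_H(x)}.
\]
We integrate this against $dx/x$ from $F_H^{-1}(\theta)$ to $F_H^{-1}(\theta)/(1-\eps)$, and take the infimum over $H$. The result is
\begin{equation}\label{eq:ode}
1-\DD^\eps_{K,N,D}(\theta)\le(1-\theta)(1-\eps)^{\DD_{K,N,D}(\theta)/(1-\theta)}.
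\end{equation}
(If $F_H$ reaches $1$ in the range of integration, the bound for that $H$ is trivial.) Letting $\eps\to0$ in \eqref{eq:main1} and \eqref{eq:ode} proves \eqref{eq:main2}.

For a singular triple we show that $\DD_{K,N,D}(\theta)=0$. Suppose first that $N\notin[0,1)$, so that $K<0$ and $D\ge D_{K,N}$, and take $H=0$. If $D<\infty$, the choice $a=b=D/2$ makes both integrals in \eqref{eq:Tsuji} infinite. If $D=\infty$, then $\int_0^\infty J_0=\infty$, and $a/\int_{-a}^0J_0\to0$ as $a\to\infty$.

Suppose next that $N\in[0,1)$. For small $a$, choose $H$ with $v_H(t)=\sn(t+a/2)/\sn(a/2)$. Then $\int_{-a}^0J_H=\infty$. Moreover, for constants $c_1,c_2>0$ independent of $a$,
\[
\frac1a\int_0^{D-a}J_H\,dt\ge c_1a^{-N}\int_{a/2}^{c_2}t^{N-1}\,dt\longrightarrow\infty\qquad(a\to0).
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

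As in Milman's work on isoperimetry \cite{Mi1}, we collapse manifolds onto one-dimensional models. Our examples are thin convex bodies in space forms, and the boundaries of such bodies.

\begin{Prop}\label{prop:realize}
Let $f=\lambda J_H$ be a probability density on $[0,L]$ which is positive and finite there, with $L<D$. Let $0<a<L$ and $\theta=\int_0^af$. For all $\eps\in(0,1)$ and $\sigma>0$, there are an $n$-dimensional manifold satisfying $CDD(K,N,D)$ and a strongly-convex set $A$ in it with
\[
\m(A)=\theta,\qquad\m(A_\eps)\le\int_0^{\min\{L,a/(1-\eps)\}}f+\sigma,\qquad\m^*(A)\le af(a)+\sigma.
\]
If $n\ge3$ or $N=n\ge2$, one can instead take $\M$ diffeomorphic to $S^n$ and $A$ open.
\end{Prop}

\begin{proof}
For $n=1$ we take the interval $(0,L)$. Let $n\ge2$.

{\bf Step 1.} It suffices to construct manifolds $\M_\tau$, with probability measures and $\Ric_N\ge K$, and functions $t:\M_\tau\to[0,L]$ having the following properties as $\tau\to0$.
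\begin{itemize}
\item[(a)] The function $t$ is $(1+o(1))$-Lipschitz, and $\diam\{t\le x\}\le x+o(1)$ uniformly in $x\in[0,L]$.
\item[(b)] The law of $t$ has a continuous density on $(0,L)$, which converges locally uniformly to $f$.
\end{itemize}
Indeed, $\diam\M_\tau\le D$ for small $\tau$. Choose $A=\{t<a_\tau\}$ of measure $\theta$, so that $a_\tau\to a$. Let $x\in A_\eps\setminus A$, and let $l$ be the length of a geodesic as in the definition of $A_\eps$. Then $d(x,A)\le\eps l$ and $(1-\eps)l\le\diam A$. Hence
\[
A_\eps\subset\Big\{t\le a_\tau+(a+o(1))\frac{\eps}{1-\eps}\Big\},
\]
where $o(1)$ does not depend on $\eps$. Both estimates now follow from (b).

{\bf Step 2.} Realize the space form $\mathbb M^k$ of curvature $\delta$ as the component through $(1,0,0)$ of
\[
\{(x_0,x_1,y)\in\R\times\R\times\R^{k-1}\mid x_0^2+\delta(x_1^2+|y|^2)=1\}.
\]
Put $\rho=|y|$. Near the axis $\{y=0\}$, define $t$ by $(x_0,x_1)=\sqrt{1-\delta\rho^2}\,(\cs(t),\sn(t))$. The metric is
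\[
g=(1-\delta\rho^2)\,dt^2+\frac{d\rho^2}{1-\delta\rho^2}+\rho^2g_{S^{k-2}}=(1+O(\rho^2))(dt^2+|dy|^2).
\]
For finite $N$, set
\[
v:=v_H,\qquad U:=x_0+\frac{H}{N-1}x_1=\sqrt{1-\delta\rho^2}\,v(t),\qquad\Psi:=-(N-n)\log U.
\]
For $N=\infty$, set $U=v=1$ and $\Psi:=K(t^2+\rho^2)/2-Ht$. Linear functions satisfy $\Hess U=-\delta Ug$, so in all cases
\begin{equation}\label{eq:ambient}
(n-1)\delta g+\Hess\Psi-\frac{d\Psi\otimes d\Psi}{N-n}=Kg,
\end{equation}
with the usual convention for $N\in\{n,\infty\}$. On the axis, $e^{-\Psi}v^{n-1}=J_H$.

Let $\xi:=x_1/U=\sn(t)/v(t)$. This is an increasing function of $t\in[0,L]$, with values in $[0,\xi_L]$, say. The map $(\xi,y/U)$ is a central projection, so it sends geodesics in $\{U>0\}$ to straight lines.

Take $k=n$ and $\M_\tau:=\{0<\xi<\xi_L,\ \rho<\tau U\}$, with measure proportional to $e^{-\Psi}\mathrm{vol}_g$. This domain and its subsets $\{t<x\}$ project to convex cylinders, so they are strongly-convex. By \eqref{eq:ambient}, $\Ric_N=Kg$. The slice at $t$ is a ball of radius $\tau v(t)(1+O(\tau^2))$, which gives (a) and (b).

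{\bf Step 3.} For closed examples, take $k=n+1$. Let $\chi:[0,\xi_L]\to[0,1]$ be smooth and concave, with simple zeros at both endpoints. Then
\[
\M_\tau:=\{0\le\xi\le\xi_L,\ \rho^2=\tau^2U^2\chi(\xi)\}
\]
is a smooth convex hypersurface diffeomorphic to $S^n$. Give it the induced metric and the measure proportional to $e^{-\Psi}\mathrm{vol}$. Let $\mathbf n$ be the outer unit normal and $\II\ge0$ the second fundamental form, with eigenvalues $k_i$. The Gauss equation and \eqref{eq:ambient} give
\[
\Ric_N=Kg+(\operatorname{tr}\II-\partial_{\mathbf n}\Psi)\,\II-\II^2.
\]
So $\Ric_N\ge K$ as soon as $\sum_{j\ne i}k_j\ge\partial_{\mathbf n}\Psi$ for every $i$. This is automatic if $N=n$, where $\Psi=0$.

The hypersurface is the zero set of $P=\rho^2-\tau^2w_\tau(t)$, where $w_\tau=v^2\chi/(1+\delta\tau^2v^2\chi)$. On it, $|\nabla P|=O(\tau)$. The principal curvature in the $n-1$ directions of rotation is therefore
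\[
\frac{d\rho(\mathbf n)}{\rho}=\frac{2(1-\delta\rho^2)}{|\nabla P|}\ge\frac c\tau.
\]
Since $\partial_{\mathbf n}\Psi$ is bounded, $\Ric_N\ge K$ also holds for $n\ge3$ and small $\tau$.

The radius $\rho=\tau\sqrt{w_\tau}$ has maximum and total variation $O(\tau)$, which gives (a). The density of $t$ is proportional to
\[
e^{-\Psi}w_\tau^{(n-1)/2}\sqrt{1-\delta\rho^2+(\rho')^2/(1-\delta\rho^2)}.
\]
These functions are uniformly bounded and converge locally uniformly to $J_H\chi^{(n-1)/2}$. So Step 1 applies with the normalization of $f\chi^{(n-1)/2}$ in place of $f$. Finally, let $\chi\to1$ locally uniformly in $(0,\xi_L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Theorem \ref{thm:main}, only upper bounds for the infima are needed.

{\bf Case 1.} Suppose that $N\notin[0,1)$. We begin with the dilation area. Given $M>\DD_{K,N,D}(\theta)$, choose $(a,b,H)$ for which both entries in \eqref{eq:Tsuji} are less than $M$, and put $\lambda:=M/a$. There are $a'<a$ and $b'<b$ with
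\[
\lambda\int_{-a'}^0J_H=\theta,\qquad\lambda\int_0^{b'}J_H=1-\theta,
\]
such that $J_H$ is positive and finite on $[-a',b']$. (For $N<0$, we use that $J_H$ is not integrable at a pole.) After a translation, Proposition \ref{prop:realize} applies to $\lambda J_H$ on $[-a',b']$. It gives $\inf\m^*(A)\le a'\lambda<M$.

Now consider $\m(A_\eps)$. If the triple is regular, let $H\in\HH$. Apply Proposition \ref{prop:realize} to the normalization of $J_H$ on $[0,L]$, and let $L$ increase to the right end of the support of $dF_H$. This gives $\inf\m(A_\eps)\le F_H(F_H^{-1}(\theta)/(1-\eps))$, as required.

If the triple is singular, then $K<0$ and $D\ge D_{K,N}$. Let $x\uparrow D_{K,N}/2$. The function $J_0$ either has a non-integrable pole at $\pm D_{K,N}/2$ or grows at least exponentially. In both cases
\[
\int_{-\eps x}^0J_0\Big/\int_{-x}^{-\eps x}J_0\longrightarrow0,\qquad\int_0^{D_{K,N}/2}J_0=\infty.
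\]
So we can choose $z\in(0,D_{K,N}/2)$ such that $(-x,-\eps x)$ has measure $\theta$ for the normalization of $J_0$ on $(-x,z)$. The dilation of this interval is $(-x,0)$, whose measure tends to $\theta$. Since $x+z<D$, Proposition \ref{prop:realize} gives $\inf\m(A_\eps)=\theta$.

{\bf Case 2.} Suppose that $N\in[0,1)$. Let $\zeta$ be a smooth convex function on $[0,\infty)$ which vanishes on $[0,1]$ and equals $t-3/2$ for $t\ge2$. For $\sigma>0$, put
\[
w(x):=\sigma\sqrt{1+|x|^2}+\zeta(|x|),\qquad x\in\R^n.
\]
The measure $w^{N-n}dx$ has $\Ric_N=(n-N)\Hess w/w>0$. Its total mass is infinite, because $N\ge0$. Let $A$ be the open ball of radius $2$ about the origin. Restrict the measure to a larger concentric ball $\M$ and normalize it, choosing the radius so that $\m(A)=\theta$.

We have $A_\eps\subset\{|x|\le2+4\eps/(1-\eps)\}$, and $w^{N-n}\le2^{n-N}$ outside $A$. On the other hand, $\int_Aw^{N-n}dx\to\infty$ as $\sigma\to0$. Hence $\m(A_\eps)\to\theta$ and $\m^*(A)\to0$. For each $\sigma$, the tensor $\Ric_N$ has a positive lower bound on $\M$. Multiplying the metric by a small constant therefore yields $CDD(K,N,D)$, and does not change any dilation.
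\end{proof}

\subsection{Proof of Corollary \ref{cor:cases}}

For a regular triple, \eqref{eq:ode} and Lemma \ref{lem:scale} give $\DD_{K,N,D}\le\DD_N$. If $K\ge0$, then $\DD^\eps_{K,N,D}=\DD^\eps_N$ by Lemma \ref{lem:scale}. So \eqref{eq:main1} implies $\m^*(A)\ge\DD_N(\m(A))$, and Theorem \ref{thm:sharp} gives $\DD_{K,N,D}\ge\DD_N$. This proves Case 1. Case 3 follows from Section 4.1 and Theorem \ref{thm:sharp}.

For the lower bound in Case 2, we compare with flat models; compare \cite{Mi3}. Write $J^0_{H'}$ for the model with $K=0$. By \eqref{eq:Tsuji} and Case 1, it suffices to find, for each $(a,b,H)$, a number $H'$ with $J_H\le QJ^0_{H'}$ on $[-a,b]$. For $N=\infty$, this follows from $t^2\le(b-a)t+ab$ and $ab\le D^2/4$.

For finite $N$, let $[x,z]$ be the closure of $[-a,b]\cap\{v_H>0\}$. Let $l$ be the affine function which agrees with $v_H$ at $x$ and $z$. On $[x,z]$, the function $v_H$ is convex if $N>1$ and concave if $N<0$. In both cases $J_H\le l_+^{N-1}$ on $[-a,b]$, and $l_+^{N-1}=l(0)^{N-1}J^0_{H'}$ for some $H'$. Finally,
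\[
1=\frac{\sn(z)v_H(x)+\sn(-x)v_H(z)}{\sn(z-x)},\qquad l(0)=\frac{z\,v_H(x)-x\,v_H(z)}{z-x}.
\]
On $(0,D]$, the ratio $\sn(t)/t$ increases from $1$ if $N>1$, and decreases from $1$ if $N<0$. So $l(0)\le\sn(D)/D$ in the first case, and $l(0)\ge\sn(D)/D$ in the second. Either way $l(0)^{N-1}\le Q$. \qed

\section{An entropy inequality under a negative curvature bound}

Tsuji \cite[Theorem 5.3]{Ts1} derived an entropy bound from the dilation inequality under $\Ric_\infty\ge0$. His co-area argument applies the inequality to sublevel sets, which are in general not convex. Theorem \ref{thm:main} makes it available for $K<0$.

\begin{Thm}
Let $(\M,g,\m)$ satisfy $CDD(K,\infty,D)$ with $K<0$ and $D<\infty$. Let $f\ge0$ be a Borel function with $\int f\,d\m=1$. Suppose that there is a function $u(\eps)=1+\beta\eps+o(\eps)$, with $u\ge1$, such that
\[
\m(\{f\le t\}_\eps)\le\m(\{f\le u(\eps)t\})\qquad\text{for all }t>0\text{ and all small }\eps.
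\]
Then
\[
\int_\M f\log f\,d\m\le e^{|K|D^2/8}\beta.
\]
\end{Thm}

\begin{proof}
Let $G(t):=\m(\{f>t\})$, so that $\int_0^\infty G=1$. By \eqref{eq:main2} and Corollary \ref{cor:cases},
\[
-Q^{-1}G(t)\log G(t)\le\m^*(\{f\le t\})\le\liminf_{\eps\to0}\frac{G(t)-G(u(\eps)t)}{\eps}.
\]
The integral of the last quotient over $t>0$ is $(1-1/u(\eps))/\eps$. Hence Fatou's lemma gives $-\int_0^\infty G\log G\le Q\beta$.

Now put $P(t):=\int_0^tG\ge tG(t)$. Since $\int_0^\infty G\log P=\int_0^1\log p\,dp=-1$, we get
\[
-\int_0^\infty G\log G\,dt\ge\int_0^\infty G(t)\log t\,dt+1=\int_\M f\log f\,d\m.\qedhere
\]
\end{proof}

\end{document}
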